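\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lf}{(-\Delta)^{\frac12}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Blow-up patterns for a nonlocal Liouville type equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\Lf u=\eps\kappa(x)e^u$ in a union $I$ of $d\ge2$ intervals, with $u=0$ outside $I$. Cozzi and Fern\'andez constructed solutions with $m\le d$ blow-up points, at most one in each interval, and asked whether an interval can contain more. For $\kappa\equiv1$, we prove that some set $I$ carries solutions with exactly $m_k$ blow-up points in its $k$-th interval, $k=1,\dots,d$, if and only if one of the $m_k$ equals $1$. In particular, two intervals can carry any number of blow-up points. We also show that the mass $\eps\int_I\kappa e^u$ is bounded for each $I$ and $\kappa$, and that the masses attained for all $I$ and $\kappa$ are precisely those in $(0,2\pi d)\setminus2\pi\N$.
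\end{abstract}

\maketitle

\section{Introduction and main results}

Given $d\ge2$ and real numbers $a_1<b_1<\dots<a_d<b_d$, set $I_k:=(a_k,b_k)$ and $I:=I_1\cup\dots\cup I_d$. For $\eps>0$ and a positive function $\kappa\in C^2(\overline I)$, we study the bounded weak solutions of
\begin{equation}\label{P}\tag{$P_\eps$}
\Lf u=\eps\kappa(x)e^u\quad\text{in }I,\qquad u=0\quad\text{in }\R\setminus I.
\end{equation}
They are positive in $I$ by the maximum principle. We write
\[
\lambda_k(u):=\eps\int_{I_k}\kappa e^u\,dx,\qquad \lambda(u):=\lambda_1(u)+\dots+\lambda_d(u),
\]
and call $\lambda(u)$ the mass of $u$. Our purpose is to determine how many blow-up points the solutions can have, and how these can be distributed among the intervals.

If $U$ is the harmonic extension of $u$, then $e^{2U}|dz|^2$ is a flat metric on the upper half-plane, and $\lambda_k(u)$ is the total geodesic curvature of $I_k$. Da Lio, Martinazzi and Rivi\`ere \cite{DMR} developed this point of view in their blow-up analysis on the circle. Problem \eqref{P} is also a counterpart of the planar Liouville equation, which has solutions with any number of blow-up points in every domain with a hole \cite{dPKM}. For one interval and $\kappa\equiv1$, DelaTorre, Hyder, Martinazzi and Sire \cite{DHMS} proved that the possible masses are exactly those in $(0,2\pi)$.

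For $d\ge2$, Cozzi and Fern\'andez \cite[Theorem 1.1]{CF} found, for each $m\le d$, solutions that blow up at $m$ points as $\eps\to0$. These points lie in different intervals. In the opposite direction, \cite[Proposition 1.2]{CF} excludes solutions of a prescribed form when $\kappa\equiv1$, $I$ consists of two distant intervals and $m$ is large. Two questions are raised there: whether one interval can contain several blow-up points, and whether non-existence can be expressed as a bound on the mass. We answer both.

Let $\mathbf m=(m_1,\dots,m_d)\ne0$ be a vector of non-negative integers and $m:=\sum_km_k$. We say that solutions $u_n$ of $(P_{\eps_n})$ \emph{blow up with pattern $\mathbf m$} if $\eps_n\to0$ and there are distinct points $\xi_1,\dots,\xi_m\in I$, exactly $m_k$ of them in $I_k$, such that
\[
\eps_n\kappa e^{u_n}\rightharpoonup2\pi\sum_{j=1}^m\delta_{\xi_j}\quad\text{as measures on }\overline I,
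\]
and $(u_n)$ is uniformly bounded outside every neighbourhood of $\{\xi_1,\dots,\xi_m\}$. A \emph{family with pattern $\mathbf m$} consists of solutions $u_\eps$, defined for all small $\eps$, such that every sequence $\eps_n\to0$ has a subsequence along which they blow up with pattern $\mathbf m$. Our main result is the following.

\begin{theorem}\label{T1}
Let $d\ge2$, $\kappa\equiv1$ and $\mathbf m=(m_1,\dots,m_d)\neq0$. The following are equivalent:
\begin{itemize}
\item[(a)] for some $I$, a sequence of solutions blows up with pattern $\mathbf m$;
\item[(b)] for some $I$, there is a family with pattern $\mathbf m$;
\item[(c)] $m_k=1$ for at least one $k$.
\end{itemize}
Moreover, given $m_0\in\N$, there is a single set $I$ with $d$ components which carries a family with $m$ blow-up points for every $m\in\{1,\dots,m_0\}$.
\end{theorem}

Thus $(100,1)$ and $(5,1,7)$ occur, while $(2,2)$ and $(2,0)$ never do. The implication (c)$\Rightarrow$(b) holds for every positive $\kappa\in C^2(\R)$; see Remark \ref{Rk}.

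The next result shows that there is no other kind of blow-up. Let $G(x,t)=-2\log|x-t|+H(x,t)$ be the Green function of $\Lf$ in $I$, so that $\Lf G(\cdot,t)=2\pi\delta_t$. For distinct points $\xi_1,\dots,\xi_m\in I$, put
\[
\Phi(\xi):=\sum_{j=1}^m\big(2\log\kappa(\xi_j)+H(\xi_j,\xi_j)\big)+\sum_{i\ne j}G(\xi_i,\xi_j).
\]

\begin{theorem}\label{T2}
For every $I$ and $\kappa$ there is $\Lambda>0$ such that $\lambda(u)\le\Lambda$ for all $\eps>0$ and all solutions $u$ of \eqref{P}. Every sequence of solutions that is unbounded in $L^\infty(I)$ has a subsequence which blows up with some pattern, and $(\xi_1,\dots,\xi_m)$ is a critical point of $\Phi$.
\end{theorem}

By Theorem \ref{T1}, $\Lambda$ cannot depend on $d$ alone, even for $\kappa\equiv1$. There are nevertheless universal bounds, valid for all $\eps$.

\begin{theorem}\label{T3}
Let $u$ be a solution of \eqref{P}.
\begin{itemize}
\item[(i)] If $\kappa\equiv1$, then $\min_k\lambda_k(u)<2\pi$.
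\item[(ii)] If $\log\kappa$ is concave in $I_k$ and
\begin{equation}\label{sep}
\dist(I_k,I\setminus I_k)\ge\tfrac{\sqrt2-1}{2}\,|I_k|,
\end{equation}
then $\lambda_k(u)<2\pi$.
\end{itemize}
\end{theorem}

If $\kappa\equiv1$ and \eqref{sep} holds for all $k$, as it does in \cite[Proposition 1.2]{CF}, then $\lambda(u)<2\pi d$ and there are at most $d$ blow-up points. So $1\le m\le d$ is exactly the range that occurs for \emph{every} $I$. We can determine the corresponding range of masses as well.

\begin{theorem}\label{T4}
For every $I$, $\kappa$ and $\lambda\in(0,2\pi d)\setminus2\pi\N$, the mean-field problem
\begin{equation}\label{MF}
\Lf u=\lambda\frac{\kappa e^u}{\int_I\kappa e^u\,dx}\quad\text{in }I,\qquad u=0\quad\text{in }\R\setminus I,
\end{equation}
has a solution. If \eqref{sep} holds for all $k$, there is a locally constant $\kappa>0$ for which \eqref{MF} has no solution for any other $\lambda>0$.
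\end{theorem}

We do not obtain an explicit value of $\Lambda$ for a given set with narrow gaps.

The restrictions on solutions come from a linear ordinary differential equation. Its potential contains a rational function with too few zeros to vanish in every interval. For constant $\kappa$, this potential is a multiple of the Schwarzian derivative of the developing map, a classical tool for Liouville equations; see \cite{NS,GM}.

For the construction we use the Lyapunov--Schmidt reduction of \cite{CF}, and the task is to find saddle points of $\Phi$. A very short gap pins one point next to it. The remaining points then minimize convex energies, as in Stieltjes' description of the zeros of Jacobi polynomials \cite[\S6.7]{Sz}. Pinning and clustering near a small hole were found for two points in planar domains by Gladiali, Grossi, Luo and Yan \cite{GGLY}. Theorem \ref{T4} follows from a degree formula analogous to those of Chen and Lin \cite{CL}; see also \cite{AHWZ} for local equations in disconnected domains.

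\subsection*{Organization of the paper}
Section \ref{S2} derives the linear equation. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{S3} and \ref{S4}, and the latter also contains the implication (a)$\Rightarrow$(c). Sections \ref{S5} and \ref{S6} complete the proof of Theorem \ref{T1}. Section \ref{S7} deals with Theorem \ref{T4}.

\section{The associated linear equation}\label{S2}

Write $E:=\R\setminus\overline I$, and let $\C^+$ be the upper half-plane. Recall that $G$ is the restriction to the real line of the Green function of $\C\setminus(\R\setminus I)$ with singularity $-2\log|z-t|$. We use the same letter for both.

In this section $d\ge1$, and $u$ is a bounded weak solution of
\begin{equation}\label{Ph}
\Lf u=e^{u+h}\quad\text{in }I,\qquad u=0\quad\text{in }\R\setminus I,
\end{equation}
where $h\in C^2(I)$ and $|h'|\le C\dist(\cdot,\partial I)^{-1/2}$. Then $u\in C^{1/2}(\R)$ by \cite{RS}, and $u\in C^{2,\alpha}_{\rm loc}(I)$ by interior regularity. Set
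\[
\mu:=\frac{e^{u+h}}{2\pi}\ \text{ on }\overline I,\qquad \nu(s):=\frac1{2\pi^2}\int_I\frac{u(t)}{(t-s)^2}\,dt\ \text{ on }E.
\]
Both functions are positive, and $\mu\in C^{1/2}(\overline I)$. The harmonic extension of $u$ to $\C^+$ is $U=\int_IG(\cdot,t)\mu(t)\,dt$. The function
\begin{equation}\label{W}
W(z):=\partial_zU(z)=\frac1{2\pi i}\int_I\frac{u(t)}{(t-z)^2}\,dt
\end{equation}
is holomorphic in $\C^+$ and is $O(z^{-2})$ at infinity. Its boundary values are
\begin{equation}\label{bv}
W=\tfrac12u'+i\pi\mu\ \text{ on }I,\qquad W=-i\pi\nu\ \text{ on }E.
\end{equation}
We have $|U|\le C\dist(\cdot,\partial I)^{1/2}$. Schauder estimates for the Dirichlet and Neumann problems, rescaled to half-annuli around the endpoints, then give $|W|\le C\dist(\cdot,\partial I)^{-1/2}$. Hence $W$ belongs to the Hardy space $H^p(\C^+)$ for $1<p<2$, and
\begin{equation}\label{Cauchy}
W(z)=\int_I\frac{\mu(t)}{t-z}\,dt-P(z),\qquad P(z):=\int_E\frac{\nu(s)}{s-z}\,ds.
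\end{equation}
The decay of $W$ also gives $\int_E\nu=\int_I\mu$.

\begin{lemma}\label{Lid}
For $z\in\C^+$,
\begin{equation}\label{id}
W(z)^2=\int_I\frac{\mu(t)}{(t-z)^2}\,dt-\int_I\frac{h'(t)\mu(t)}{t-z}\,dt+R(z),\qquad R(z):=\sum_{k=1}^d\Big(\frac{A_k}{z-a_k}+\frac{B_k}{b_k-z}\Big),
\end{equation}
where
\begin{equation}\label{AB}
A_k=\mu(a_k)+\lim_{x\uparrow a_k}(a_k-x)|W(x)|^2>0,\qquad B_k=\mu(b_k)+\lim_{x\downarrow b_k}(x-b_k)|W(x)|^2>0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{bv}, the function $W^2-\int_I\frac{u'\mu}{t-z}\,dt$ is real on $\R\setminus\partial I$. It therefore extends by reflection to $\C\setminus\partial I$. It is locally integrable in the plane and vanishes at infinity, so it is a sum of simple poles located at $\partial I$.

At points $x\in E$ near $\partial I$, the integral is $O(\dist(x,I)^{-1/2})$ and $W^2=-|W|^2$. Thus the residues at $a_k$ and $b_k$ are $A_k-\mu(a_k)$ and $\mu(b_k)-B_k$, respectively. To conclude, write $u'\mu=\mu'-h'\mu$ and integrate by parts.
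\end{proof}

We now introduce the potential $S:=\mu^{1/2}(\mu^{-1/2})''-\pi^2\mu^2$ on $I$. For $c\in\overline{I_k}$, direct differentiation shows that the functions
\begin{equation}\label{sol}
\mu(x)^{-1/2}\exp\Big(-i\pi\int_c^x\mu\Big)\qquad\text{and}\qquad y_c(x):=\frac{\sin\big(\pi\int_c^x\mu\big)}{\pi\sqrt{\mu(c)\mu(x)}}
\end{equation}
solve $y''=Sy$ in $I_k$. Moreover, $y_c(c)=0$ and $y_c'(c)=1$.

\begin{lemma}\label{LS}
For $x\in I$,
\begin{equation}\label{S}
S(x)=R(x)+\int_E\frac{\nu(s)}{(s-x)^2}\,ds+\int_I\frac{h'(x)-h'(t)}{t-x}\,\mu(t)\,dt-h'(x)P(x)+\frac{h'(x)^2}4-\frac{h''(x)}2.
\end{equation}
If $S\ge0$ in $I_k$, then
\begin{equation}\label{chord}
\int_{I_k}\mu<1\qquad\text{and}\qquad\sin\Big(\pi\int_{I_k}\mu\Big)\ge\pi|I_k|\sqrt{\mu(a_k)\mu(b_k)}.
\end{equation}
\end{lemma}

\begin{proof}
On $I$ we have $W+\frac12h'=\frac{\mu'}{2\mu}+i\pi\mu$. Hence
\[
S=(W+\tfrac12h')^2-(W+\tfrac12h')'=W^2-W'+h'W+\tfrac14h'^2-\tfrac12h''.
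\]
Inserting \eqref{Cauchy} and \eqref{id} and letting $z\to x$, we obtain \eqref{S}. If $S\ge0$ in $I_k$, then $y_{a_k}$ is convex as long as it is non-negative. Therefore $y_{a_k}(x)\ge x-a_k$ on $\overline{I_k}$, which gives \eqref{chord}.
\end{proof}

\section{Blow-up analysis}\label{S3}

With Section \ref{S7} in mind, we allow a different parameter in each interval:
\begin{equation}\label{Pk}
\Lf u=\eps_k\kappa e^u\quad\text{in }I_k\ \ (k=1,\dots,d),\qquad u=0\quad\text{in }\R\setminus I.
\end{equation}

\begin{proposition}\label{Pc}
Let $\kappa_n\to\kappa>0$ in $C^2(\overline I)$, and let $u_n$ solve \eqref{Pk} with weight $\kappa_n$ and parameters $\eps_{n,k}>0$. Then $\int_I\mu_n$ and the coefficients of $R_n$ are bounded, and $S_n$ is locally uniformly bounded in $I$. Along a subsequence, for each $k$, one of the following holds:
\begin{itemize}
\item[(A)] $(u_n)$ is uniformly bounded in $I_k$;
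\item[(B)] $\eps_{n,k}\to0$, and there is a finite non-empty set $Z_k\subset I_k$ such that $\mu_n\rightharpoonup\sum_{\xi\in Z_k}\delta_\xi$ on $\overline{I_k}$ and $(u_n)$ is uniformly bounded in $I_k$ outside every neighbourhood of $Z_k$.
\end{itemize}
\end{proposition}

\begin{proof}
Here $h_n'=\kappa_n'/\kappa_n$ is bounded in $C^1(\overline I)$. Put $M_n:=\int_I\mu_n$ and $N_n:=\int_Iu_n$, and let $K_n$ be the largest coefficient of $R_n$.

\smallskip
\emph{Step 1: the mass is bounded.} Evaluate \eqref{id} at $2d$ fixed distinct points of $\C^+$ and use \eqref{W}. Since Cauchy matrices are invertible, we get
\begin{equation}\label{K}
K_n\le C(N_n^2+M_n).
\end{equation}
Next, evaluate \eqref{id} at the points of $E$ at a small distance $r$ from $I$. There $W_n^2\le0$, so that
\[
\int_{\{\dist(t,\partial I)<r\}}\mu_n\le Cr(M_n+K_n).
\]
The remaining mass is at most $C_rN_n$, because $N_n=\iint G(x,t)\mu_n(t)\,dt\,dx$. For every small $r$ we thus have $M_n\le CrN_n^2+C_rN_n$, with $C$ independent of $r$.

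Suppose that $M_n\to\infty$ along a subsequence. Then $N_n\to\infty$ and $M_n=o(N_n^2)$. We may assume that $u_n/N_n$ converges weakly to a probability measure $\sigma$ on $\overline I$, and that $R_n/N_n^2\to\hat R$. Let $\hat U$ be the Poisson integral of $\sigma$ and $\hat W:=\partial_z\hat U$. By \eqref{W} and \eqref{id},
\[
\hat W(z)=\frac1{2\pi i}\int\frac{d\sigma(t)}{(t-z)^2},\qquad\hat W^2=\hat R.
\]
Consequently $Q(z):=\hat R(z)\prod_k(z-a_k)(z-b_k)$ is a real polynomial of degree $2d-4$, and $Q<0$ on $E$.

Since $\hat W^2$ is rational with simple poles in $\partial I$, the function $\hat U$ is continuous on $\overline{\C^+}$ and of class $C^1$ up to $I$. It vanishes on $\overline E$. By Rolle's theorem, each $I_k$ contains a point where $\operatorname{Re}\hat W=0$. At that point $\hat R\le0$, that is, $Q\ge0$. Hence $Q$ has at least two zeros in each $\overline{I_k}$, counted with multiplicity. This gives $2d$ zeros, a contradiction.

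So $M_n$ is bounded. The same is true of $N_n\le CM_n$ and, by \eqref{K}, of $K_n$.

\smallskip
\emph{Step 2: the limiting equation.} By \eqref{S} and $\int_E\nu_n=M_n$, the potentials $S_n$ are locally uniformly bounded in $I$. Moreover, $S_n\ge-C$ in all of $I$. Indeed, the two terms of $R_n$ that are singular on $\partial I_k$ are positive in $I_k$, and $(s-x)^{-2}-h_n'(x)(s-x)^{-1}\ge-h_n'(x)^2/4$.

Fix $k$, and define in $I_k$
\[
\rho_n:=(\kappa_ne^{u_n})^{-1/2},\qquad\psi_n:=\rho_n\exp\Big(-i\pi\int_{a_k}^x\mu_n\Big).
\]
Then $\rho_n\le C$, $\psi_n''=S_n\psi_n$, and $\rho_n''=(S_n+\pi^2\mu_n^2)\rho_n\ge-C$. Along a subsequence, $\mu_n\rightharpoonup\mu_\infty$ on $\overline I$ and $\psi_n\to\psi$ in $C^1_{\rm loc}(I_k)$, where $\psi''=S_\infty\psi$ with $S_\infty\in L^\infty_{\rm loc}(I_k)$. Since $N_n$ is bounded, $\psi\not\equiv0$. Hence the set $Z_k$ of zeros of $\psi$ in $I_k$ is discrete, and these zeros are simple. The bound $\rho_n''\ge-C$ has the following consequence:
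\begin{equation}\label{semi}
\text{if }x_n\to x_*\in\overline{I_k}\text{ and }\rho_n(x_n)\to0,\quad\text{then }|\psi(x)|\le C|x-x_*|\text{ in }I_k.
\end{equation}

\emph{Step 3: quantization.} If (A) fails, then along a subsequence there are points as in \eqref{semi}. By Fatou's lemma, $\int_{I_k}\rho_n^{-2}\to\infty$. Since $2\pi\mu_n=\eps_{n,k}\rho_n^{-2}$ has bounded integral, we deduce that $\eps_{n,k}\to0$. Hence $\mu_n\to0$ locally uniformly in $I_k\setminus Z_k$.

Let $\xi\in Z_k$ and $\vartheta:=\mu_\infty(\{\xi\})$. For small $r$, independent of $n$, no non-trivial solution of $y''=S_ny$ has two zeros in $[\xi-r,\xi+r]$. By \eqref{sol}, $\int_{\xi-r}^{\xi+r}\mu_n<1$, and so $\vartheta\in[0,1]$. On the other hand, $\psi(\xi+r)/\psi(\xi-r)$ is a positive multiple of $e^{-i\pi\vartheta}$, and it tends to $-1$ as $r\to0$. Thus $\vartheta=1$. In particular, $Z_k$ is finite.

For $x\in I_k\setminus Z_k$ we now have $u_n(x)\to\int_IG(x,t)\,d\mu_\infty(t)$, and this limit tends to $0$ as $x\to\partial I_k$. So $|\psi|$ has positive limits at $a_k$ and $b_k$. By \eqref{semi}, $(u_n)$ is uniformly bounded near $\partial I_k$. It follows that $\mu_\infty(\partial I_k)=0$ and $Z_k\ne\varnothing$, which proves (B).
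\end{proof}

For a configuration $\xi=(\xi_1,\dots,\xi_m)$, set
\begin{equation}\label{F}
F_j(x):=\log\kappa(x)+H(x,\xi_j)+\sum_{i\ne j}G(x,\xi_i),\qquad\text{so that}\qquad\partial_j\Phi(\xi)=2F_j'(\xi_j).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
The bound on the mass is contained in Proposition \ref{Pc}. For an unbounded sequence, we may assume that (B) holds for some $k$. Then $\eps_n\to0$, and the intervals of type (A) carry no mass in the limit. Thus the sequence blows up with some pattern, and $u_n\to\sum_jG(\cdot,\xi_j)$ away from the $\xi_j$.

Near $\xi_j$ we therefore have $|\psi(x)|^2=(x-\xi_j)^2e^{-F_j(x)}$. The equation for $\psi$ gives $\psi(x)=\psi'(\xi_j)(x-\xi_j)+O(|x-\xi_j|^3)$. Comparing the two expressions, we find $F_j'(\xi_j)=0$.
\end{proof}

\section{The non-existence results}\label{S4}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Here $h'=0$, so \eqref{id} gives $R(z)=O(z^{-2})$ at infinity. As $R$ has $2d$ simple poles, it has at most $2d-2$ zeros. By \eqref{AB}, $R\to+\infty$ at both ends of each $I_k$. Hence an interval in which $R$ is not everywhere positive contains two zeros of $R$, counted with multiplicity. We conclude that
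\begin{equation}\label{good}
R>0\ \text{ in }I_k\quad\text{for some }k.
\end{equation}
In this interval $S>R>0$ by \eqref{S}, and \eqref{chord} yields $\lambda_k(u)<2\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}, (a)$\Rightarrow$(c)]
Along a subsequence, $R_n>0$ in a fixed interval $I_k$. Then $\lambda_k(u_n)<2\pi$, and so $m_k\le1$. We may also assume that $R_n\to R_\infty$, with $R_\infty\ge0$ in $I_k$. Let $g:=\sum_jG(\cdot,\xi_j)$. Passing to the limit in \eqref{id}, we get
\[
(\partial_zg)^2=\sum_j\frac1{(z-\xi_j)^2}+R_\infty(z).
\]
If $m_k=0$, this implies $\frac14(g')^2>0$ throughout $I_k$. That is impossible, since $g(a_k)=g(b_k)=0$. Hence $m_k=1$.
\end{proof}

For the second part of Theorem \ref{T3}, we regard the other intervals as a modification of the weight. Let $g_k$ be the $\frac12$-harmonic function in $I_k$ that equals $u$ in $\R\setminus I_k$.

\begin{lemma}\label{Lconc}
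Let $u$ solve \eqref{Ph}.
\begin{itemize}
\item[(i)] In $I_k$ we have $g_k''\le C\int_Iu$, with $C=C(I)$. If \eqref{sep} holds, then $g_k''\le0$.
\item[(ii)] If $h+g_k$ is concave in $I_k$, then $S>0$ in $I_k$.
\end{itemize}
\end{lemma}

\begin{proof}
After an affine change of variables, $I_k=(-1,1)$. The Poisson formula reads
\[
g_k(x)=\frac1\pi\int_{I\setminus I_k}p_{1/s}(x)\frac{u(s)}{|s|\sqrt{s^2-1}}\,ds,\qquad p_y(x):=\frac{\sqrt{1-x^2}}{1-xy}.
\]
We compute
\[
p_y''(x)=\frac{2x^3y-3x^2y^2+2y^2-1}{(1-x^2)^{3/2}(1-xy)^3}.
\]
The numerator equals $-(1\mp y)^2$ at $x=\pm1$. Thus $p_y''$ is bounded above, uniformly for $y$ in compact subsets of $(-1,1)$. The maximum of the numerator over $[-1,1]$ is $\max\{2y^2-1,-(1-|y|)^2\}$, which is non-positive for $|y|\le1/\sqrt2$. Condition \eqref{sep} says that $|s|\ge\sqrt2$ on $I\setminus I_k$. This proves (i).

The function $u-g_k$ solves \eqref{Ph} in the single interval $(-1,1)$, with $h+g_k$ in place of $h$. Its density $\mu$, and hence its potential $S$, are unchanged. So it suffices to prove (ii) for $I=(-1,1)$ and $h$ concave. In this case \eqref{S} gives
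\[
S>R-P^2+(P-\tfrac12h')^2,
\]
and it remains to check that $P^2\le R$.

The explicit Green function of $(-1,1)$ yields
\[
W(z)=\frac1{\sqrt{1-z^2}}\int_{-1}^1\frac{\sqrt{1-t^2}}{t-z}\,\mu(t)\,dt.
\]
Set $\alpha_\pm:=\int_{-1}^1\sqrt{\frac{1\pm t}{1\mp t}}\,\mu(t)\,dt$. From \eqref{AB} and \eqref{Cauchy} we obtain
\[
R(x)\ge\frac{\alpha_-^2}{2(1+x)}+\frac{\alpha_+^2}{2(1-x)},\qquad P(x)=\frac1{\sqrt{1-x^2}}\int_{-1}^1\frac{(t+x)\,\mu(t)}{\sqrt{1-x^2}+\sqrt{1-t^2}}\,dt.
\]
Since $t+x\le\frac12(1+t)(1+x)$, we have
\[
P(x)\le\frac{(1+x)\,\alpha_+}{2\sqrt{1-x^2}}\le\frac{\alpha_+}{\sqrt{2(1-x)}}.
\]
By symmetry, $-P(x)\le\alpha_-/\sqrt{2(1+x)}$. Therefore $P^2\le R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
By Lemma \ref{Lconc} with $h=\log(\eps\kappa)$, we have $S>0$ in $I_k$. Now apply \eqref{chord}.
\end{proof}

\section{Finite-dimensional reduction}\label{S5}

A \emph{box} in $I$ is a product $D=D_1\times\dots\times D_m$ of open intervals, called its sides, whose closures are pairwise disjoint and contained in $I$. Its pattern records the number of sides in each $I_k$. We call $D$ \emph{stable} if $\nabla\Phi\ne0$ on $\partial D$ and $\deg(\nabla\Phi,D,0)\ne0$.

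\begin{proposition}\label{Pred}
If $I$ has a stable box with pattern $\mathbf m$, then \eqref{P} has a family with pattern $\mathbf m$.
\end{proposition}

In \cite{CF} the reduced energy is expanded in $C^0$, which is enough for minima but not for saddle points. We shall instead expand the Lagrange multipliers.

We first recall what we need from \cite{CF}, with the numbering of the arXiv version. These results hold for any $m$, uniformly for $\xi\in\overline D$. Let $\delta_0>0$ be smaller than the distances of the $\xi_j$ from each other and from $\partial I$. Put $\beta_j:=\frac12e^{F_j(\xi_j)}$ and $\eta_j:=\xi_j/\eps$. Let $\mathscr U$ vanish outside $I$ and solve
\[
\Lf\mathscr U=\sum_j\frac{2\beta_j\eps}{\beta_j^2\eps^2+(x-\xi_j)^2}\quad\text{in }I.
\]
By \cite[Lemma 2.3]{CF},
\begin{equation}\label{ans}
\mathscr U(x)=\sum_j\Big(H(x,\xi_j)-\log\big(\beta_j^2\eps^2+(x-\xi_j)^2\big)\Big)+O(\eps^2)\quad\text{in }I.
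\end{equation}
For $y\in I_\eps:=I/\eps$, define
\[
\mathscr W(y):=\eps^2\kappa(\eps y)e^{\mathscr U(\eps y)},\qquad\mathscr E(y):=\sum_j\frac{2\beta_j}{\beta_j^2+(y-\eta_j)^2}-\mathscr W(y),\qquad\mathcal Z_j(y):=\frac{2(y-\eta_j)}{\beta_j^2+(y-\eta_j)^2}.
\]
Set also $\mathcal L:=\Lf-\mathscr W$ and $\mathcal N(\phi):=\mathscr W(e^\phi-1-\phi)$. Finally, let $\chi_j:=\chi(\cdot-\eta_j)$, where $\chi\geq0$ is a fixed even cut-off function equal to $1$ on a large interval. We use two facts.
\begin{itemize}
\item[$\circ$] \cite[Propositions 4.1 and 4.2, with $\sigma=1/4$]{CF}. For small $\eps$, there are constants $c_j$ and a function $\phi$ vanishing outside $I_\eps$ such that
\begin{equation}\label{proj}
\mathcal L\phi=-\mathscr E+\mathcal N(\phi)+\sum_jc_j\chi_j\mathcal Z_j\ \text{ in }I_\eps,\qquad\|\phi\|_\infty\le C\eps^{3/4}|\log\eps|.
\end{equation}
The map $\xi\mapsto\phi\in L^\infty(\R)$ is of class $C^1$.
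\item[$\circ$] \cite[Lemma 3.8 and the proof of Proposition 3.2]{CF}. Let $z_j$ be the product of $\mathcal Z_j$ with a suitable cut-off function, equal to $1$ for $|y-\eta_j|\le\frac{\delta_0}{4\eps}$ and to $0$ for $|y-\eta_j|\ge\frac{\delta_0}{3\eps}$. Then $|\mathcal Lz_j|\le C\eps(1+|y-\eta_j|)^{-1}$ in $I_\eps$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{Pred}]
Testing \eqref{proj} with $z_j$, we get
\[
c_j\int\chi_j\mathcal Z_j^2=\int\phi\,\mathcal Lz_j-\int\mathcal N(\phi)z_j+\int\mathscr Ez_j.
\]
In particular, $c_j$ is continuous in $\xi$. On the right-hand side, the first integral is $O(\eps|\log\eps|\,\|\phi\|_\infty)$ and the second is $O(\|\phi\|_\infty^2)$. On the support of $z_j$, writing $s=y-\eta_j$, we deduce from \eqref{ans} that
\[
\mathscr W=\frac{2\beta_j}{\beta_j^2+s^2}\,e^{F_j(\xi_j+\eps s)-F_j(\xi_j)+O(\eps^2)},\qquad\text{and hence}\qquad\mathscr E=-\eps F_j'(\xi_j)\frac{2\beta_js}{\beta_j^2+s^2}+O(\eps^2).
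\]
Since $\int_\R4\beta s^2(\beta^2+s^2)^{-2}\,ds=2\pi$, formula \eqref{F} gives
\[
c_j\int\chi_j\mathcal Z_j^2=-\pi\eps\,\partial_j\Phi(\xi)+O(\eps^{3/2}|\log\eps|^2)\quad\text{uniformly in }\overline D.
\]
As $D$ is stable, for every small $\eps$ there is $\xi\in D$ at which all the $c_j$ vanish. Then $u_\eps:=\mathscr U+\phi(\cdot/\eps)$ solves \eqref{P}. By \eqref{ans} and \eqref{proj}, these solutions form a family with pattern $\mathbf m$.
\end{proof}

\section{The reduced problem}\label{S6}

In this section $\kappa\equiv1$, and we write $G_J$, $H_J$, $\Phi_J$ for the functions associated with a finite union of intervals $J$. We build stable boxes by opening gaps one at a time. Given $e\in J$ and a small $\ell>0$, let $J^\ell:=J\setminus[e-\ell,e+\ell]$.

\begin{lemma}\label{Lgap}
Let $\mathcal K\subset J$ be compact, and let $\ell$ be small. If $\xi_1,\dots,\xi_m\in\mathcal K$ are distinct and $r:=\min_i|\xi_i-e|\ge4\ell$, then
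\begin{equation}\label{gap}
\partial_j\Phi_{J^\ell}(\xi)=\partial_j\Phi_J(\xi)-2q\,\partial_xG_J(\xi_j,e)+O\Big(\frac{\ell}{r|\xi_j-e|}\Big),\qquad q:=\frac{\sum_iG_J(\xi_i,e)}{2\log(2/\ell)+H_J(e,e)}.
\end{equation}
The implied constant depends only on $J$, $e$, $\mathcal K$ and $m$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the denominator of $q$. Let $\sigma$ be the equilibrium measure of the slit $[e-\ell,e+\ell]$, and set $V(z):=\int G_J(z,t)\,d\sigma(t)$. The slit has capacity $\ell/2$, so $V=\Gamma+O(\ell)$ on it.

Fix $y\in\mathcal K$ with $|y-e|\ge r$. Then $G_J(y,e)\le C\Gamma$, and $G_J(\cdot,y)=G_J(e,y)+O(\ell/r)$ on the slit. The function
\[
G_{J^\ell}(\cdot,y)-G_J(\cdot,y)+G_J(y,e)V/\Gamma
\]
is bounded and harmonic in $\C\setminus(\R\setminus J^\ell)$. It vanishes on $\R\setminus J$ and is $O(\ell/r)$ on the slit. By the maximum principle, it is $O(\ell/r)$ everywhere.

In the disc $|z-\xi_j|\le c|\xi_j-e|$, with $c>0$ small and fixed, we have $V(z)=G_J(z,e)+O(\ell/r)$. Hence
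\[
\mathcal R(z,y):=G_{J^\ell}(z,y)-G_J(z,y)+G_J(z,e)G_J(y,e)/\Gamma
\]
is harmonic and $O(\ell/r)$ in this disc. Its gradient at $z=\xi_j$ is therefore $O(\ell/(r|\xi_j-e|))$. Since $\mathcal R$ is symmetric and
\[
\Phi_{J^\ell}=\Phi_J-\Gamma^{-1}\Big(\sum_iG_J(\xi_i,e)\Big)^2+\sum_{i,j}\mathcal R(\xi_i,\xi_j),
\]
formula \eqref{gap} follows.
\end{proof}

A short gap has no effect on points that stay away from it, but it can hold in place a point close to it.

\begin{lemma}\label{Lpin}
The following statements hold for all sufficiently small $\ell$.
\begin{itemize}
\item[(i)] If $D$ is a stable box for $J$ and $e$ lies outside the closures of its sides, then $D$ is stable for $J^\ell$.
\item[(ii)] Write $\xi=(\xi',\eta)$, with $\eta\in\R$. Let $D'$ be a box in $J\setminus\{e\}$ such that
\[
\deg\big(\nabla_{\xi'}\Phi_J(\cdot,e),D',0\big)\ne0\qquad\text{and}\qquad\partial_\eta\Phi_J(\cdot,e)<0\ \text{ in }\overline{D'}.
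\]
Then, with $L:=|\log\ell|$, the box $D'\times(e+L^{-2},e+L^{-1/2})$ is stable for $J^\ell$. If instead $\partial_\eta\Phi_J(\cdot,e)>0$ in $\overline{D'}$, the same is true of $D'\times(e-L^{-1/2},e-L^{-2})$.
\end{itemize}
In \textup{(ii)}, the variable $\xi'$ may be absent.
\end{lemma}

\begin{proof}
In case (i) we have $q=O(1/L)$, so $\nabla\Phi_{J^\ell}\to\nabla\Phi_J$ uniformly in $\overline D$.

In case (ii) it suffices, by reflection, to treat the first statement. On the closed box, $q$ is comparable to $(\log L)/L$, and the error in \eqref{gap} is $O(\ell L^4)$. Thus, uniformly,
\[
\nabla_{\xi'}\Phi_{J^\ell}=\nabla_{\xi'}\Phi_J(\xi',e)+o(1),\qquad\partial_\eta\Phi_{J^\ell}=\partial_\eta\Phi_J(\xi',e)+\frac{4q}{\eta-e}+o(1).
\]
The last expression is positive at $\eta=e+L^{-2}$ and negative at $\eta=e+L^{-1/2}$. The linear homotopy to $(\nabla_{\xi'}\Phi_J(\xi',e),\,e+L^{-1}-\eta)$ therefore has no zeros on the boundary, and the degree is non-zero.
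\end{proof}

Next, we show that a fixed point near the end of a long interval can hold arbitrarily many others in equilibrium.

\begin{lemma}\label{Lchain}
Let $n\ge1$, $\theta>0$ and $J=(0,T)$. For all large $T$, the function
\[
\Psi_\theta(\zeta):=\Phi_J(\zeta)+2\theta\sum_{j=1}^nG_J(\zeta_j,1)
\]
has a non-degenerate critical point with $1<\zeta_1<\dots<\zeta_n<T$. At this point, $\partial_\eta\Phi_J(\zeta,\eta)|_{\eta=1}>0$.
\end{lemma}

\begin{proof}
By conformal invariance,
\[
G_J(x,y)=G_\infty\Big(\frac{Tx}{T-x},\frac{Ty}{T-y}\Big),\qquad G_\infty(x,y):=2\log\frac{\sqrt x+\sqrt y}{|\sqrt x-\sqrt y|}.
\]
As $T\to\infty$, the regular part $H_J$ converges locally smoothly to $4\log(\sqrt x+\sqrt y)$. By the implicit function theorem, it suffices to prove the lemma for the limiting functions.

Put $\zeta_j=e^{2s_j}$ and $\varphi(s):=\log\coth(s/2)$. Up to a constant, the limit of $\Psi_\theta/4$ is
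\[
\sum_js_j+\sum_{i<j}\varphi(s_j-s_i)+\theta\sum_j\varphi(s_j),\qquad0<s_1<\dots<s_n.
\]
We have $\varphi>0$, $\varphi''>0$ and $\varphi(0^+)=+\infty$. So this function has positive definite Hessian, and it tends to $+\infty$ at the boundary of its domain and at infinity. It therefore has a non-degenerate minimum. Finally, $4\log(2\sqrt\eta)$ and $G_\infty(\zeta_j,\eta)$ have positive derivatives in $\eta$ for $0<\eta<\zeta_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The implication (b)$\Rightarrow$(a) is trivial, and (a)$\Rightarrow$(c) was proved in Section \ref{S4}. To prove (c)$\Rightarrow$(b), it suffices by Proposition \ref{Pred} to find a set with a stable box of pattern $\mathbf m$.

\smallskip
\emph{Step 1: the pattern $(1,n)$, with $n\ge0$.} Take $J=(0,T)$, with $T$ large, and $e=1$. Observe that $\Phi_J(\zeta,1)=\Psi_1(\zeta)+H_J(1,1)$. By Lemma \ref{Lchain}, the second statement of Lemma \ref{Lpin}(ii) applies to a small box $D'$ around the critical point of $\Psi_1$. For $n=0$ it applies as well, since $H_J(\eta,\eta)$ has positive derivative at $\eta=1$. We obtain a stable box with one side to the left of the gap and $n$ sides to its right.

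\smallskip
\emph{Step 2: the pattern $(p,1,n)$, with $p,n\ge1$.} Fix $J=(0,T)$ and a small box $D''$ around the critical point of $\Psi_{1/2}$ given by Lemma \ref{Lchain}. For small $\delta>0$, we open a gap at $e=1$ with
\[
\ell:=\delta^{(2p+2)/(2p+1)}=o(\delta).
\]
We consider configurations formed by $\zeta\in\overline{D''}$ and by the $p+1$ points
\[
\xi_j=1-\delta/\tau_j,\qquad0<\tau_1<\dots<\tau_{p+1}\le1,
\]
with $\tau$ in a compact set. The numerator of $q$ is $2(p+1)|\log\delta|+O(1)$, and hence $q\to p+\frac12$ as $\delta\to0$.

We now apply \eqref{gap}. In the variables $(\tau,\zeta)$, its error terms are $O(\ell/\delta)=o(1)$. Since $p+1-q\to\frac12$, we get
\[
\nabla_\zeta\Phi_{J^\ell}\to\nabla\Psi_{1/2}(\zeta),\qquad\nabla_\tau\Phi_{J^\ell}\to\nabla Y(\tau)
\]
uniformly, where
\[
Y(\tau):=-4\sum_{i<j}\log\Big(\frac1{\tau_i}-\frac1{\tau_j}\Big)+(4p+2)\sum_j\log\frac1{\tau_j}=-4\sum_{i<j}\log(\tau_j-\tau_i)-2\sum_j\log\tau_j.
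\]

Fix $\tau_{p+1}=1$. As a function of $(\tau_1,\dots,\tau_p)$, $Y$ has positive definite Hessian and tends to $+\infty$ at the boundary of the simplex. So it has a non-degenerate minimum. Moreover, $\partial Y/\partial\tau_{p+1}<0$ everywhere.

Let $D'$ be the product of $D''$ with the image, under $\tau_j\mapsto\xi_j$, of a small box around this minimum. Note that $\xi_j$ is increasing in $\tau_j$. For $\delta$ small and fixed, the hypotheses of the first statement of Lemma \ref{Lpin}(ii) then hold for the set $J^\ell$, the variable $\eta=\xi_{p+1}$ and the point $e=1-\delta$. Opening a second, sufficiently short gap at $1-\delta$, we obtain a stable box. It has $p$ sides to the left of both gaps, one side between them, and $n$ sides to the right of both.

\smallskip
\emph{Step 3: the general pattern.} Let $m_k=1$, and put $p:=\sum_{l<k}m_l$ and $n:=\sum_{l>k}m_l$. After a reflection, we may assume that $k<d$ and that either $p=0$ or $p,n\ge1$. Start from the box of Step 1 in the first case, and from that of Step 2 in the second. By Lemma \ref{Lpin}(i), we may open further short gaps, one after another, anywhere outside the closures of the sides. In this way the $p$ points on the left can be distributed according to $(m_1,\dots,m_{k-1})$, and the $n$ points on the right according to $(m_{k+1},\dots,m_d)$, with empty intervals inserted where required. This proves (b).

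\smallskip
For the last assertion, in Step 1 choose first $T$ and then $\ell$ so that they work for all $n\le m_0-1$. Then open $d-2$ sufficiently short gaps in $(0,\frac12)$.
\end{proof}

\begin{remark}\label{Rk}
Let $\kappa\in C^2(\R)$ be positive, and let $D$ be stable for $I$ with weight $1$. The function $\Phi$ associated with $tI$ and $\kappa$ takes at $t\xi$ the value $\Phi_I(\xi)+2\sum_j\log\kappa(t\xi_j)$, up to a constant. Hence $tD$ is stable for small $t>0$, and (c)$\Rightarrow$(b) holds for this $\kappa$ too.
\end{remark}

\section{The mean-field problem}\label{S7}

\begin{lemma}\label{Lsin}
There is $C=C(I,\kappa)$ with the following property. If $u$ solves \eqref{Pk} and $S\ge0$ in $I$, then the numbers $\theta_k:=\int_{I_k}\mu$ satisfy $\theta_k<1$ and
\[
C^{-1}\eps_k\le\sin(\pi\theta_k)\le C\eps_k.
\]
\end{lemma}

\begin{proof}
In view of \eqref{chord}, only the upper bound needs a proof. Suppose that $\sin(\pi\theta_{n,k})/\eps_{n,k}\to\infty$ along a sequence of solutions, and apply Proposition \ref{Pc}. Case (A) gives $\theta_{n,k}\le C\eps_{n,k}$, a contradiction.

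In case (B), $Z_k$ is a single point $\xi$. Fix a small $r>0$. Then $\mu_n\le C\eps_{n,k}$ in $I_k\setminus(\xi-r,\xi+r)$. As $S_n$ is locally bounded, the values $y_{\xi-r}(\xi+r)$ of the solutions in \eqref{sol} are bounded. Hence $\sin(\pi\int_{\xi-r}^{\xi+r}\mu_n)\le C\eps_{n,k}$. It follows that $\sin(\pi\theta_{n,k})\le C\eps_{n,k}$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $M:=\lambda/2\pi\in(j,j+1)$, with $j\in\{0,\dots,d-1\}$, and write $\mathcal Gf:=\int_IG(\cdot,t)f(t)\,dt$. For $u\in C(\overline I)$ and $\theta\in\R^d$, set
\[
\mathcal T(u,\theta):=\sum_k\theta_k\frac{\mathcal G(\kappa e^u\mathbf 1_{I_k})}{\int_{I_k}\kappa e^u},\qquad\Theta_k(u):=M\frac{\int_{I_k}\kappa e^u}{\int_I\kappa e^u}.
\]
The map $\mathcal T$ is compact, and \eqref{MF} reads $u=\mathcal T(u,\Theta(u))$. By Proposition \ref{Pc}, the solutions are uniformly bounded when $M$ and $\kappa$ range over compact subsets of $(j,j+1)$ and of the positive functions in $C^2(\overline I)$. So the Leray--Schauder degree $\mathfrak d$ of this equation in a large ball $\mathcal B$ is well defined, and it depends only on $I$ and $j$. Existence will follow from the formula
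\begin{equation}\label{deg}
\mathfrak d=(-1)^j\binom{d-1}j.
\end{equation}

\emph{Step 1: reduction to finite dimensions.} We may take $M\ne d/2$ and $\kappa=e^{-Tx^2}$. By Lemma \ref{Lconc} and the bound $\int_Iu\le C\int_I\mu$, we can fix $T$ so large that $S>0$ in $I$ for all solutions of \eqref{Pk} with $\int_I\mu=M$. The solutions of \eqref{MF} form a compact set. Thus, for small $\delta>0$, they all satisfy
\[
\Theta(u)\in\Delta:=\Big\{\theta\in(\delta,1-\delta)^d:\sum_k\theta_k=M\Big\}.
\]
By Proposition \ref{Pc}, we may enlarge $\mathcal B$ so that it contains all solutions of $u=t\mathcal T(u,\theta)$ with $t\in[0,1]$ and $\theta\in\overline\Delta$.

Since $\Delta$ is convex, $\mathfrak d$ is the degree of $(u-\mathcal T(u,\Theta(u)),\,\theta-\Theta(u))$ in $\mathcal B\times\Delta$. Let $\Pi$ be the orthogonal projection of $\R^d$ onto $\{\sum_k\theta_k=0\}$, and let $\eps_k(u,\theta):=2\pi\theta_k/\int_{I_k}\kappa e^u$. We perform four linear homotopies.
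\begin{itemize}
\item[$\circ$] Replace $\mathcal T(u,\Theta(u))$ by $\mathcal T(u,\theta)$. The zero set does not change.
\item[$\circ$] Replace the second component by $\Pi(\log\eps_k)_k=\Pi(\log(\theta_k/\Theta_k))_k$. The zero set does not change, because this vector has positive scalar product with $\theta-\Theta(u)$ whenever $\theta\ne\Theta(u)$.
\item[$\circ$] Replace the second component by $X(\theta):=\Pi(\log\sin\pi\theta_k)_k$. Where the first component vanishes, Lemma \ref{Lsin} shows that the two vectors differ by $O(1)$, uniformly in $\delta$. On $\partial\Delta$, some $\theta_k$ equals $\delta$ or $1-\delta$, while some $\theta_l$ has distance at least $\dist(M,\mathbb Z)/d$ from $\{0,1\}$. So $\min_{\partial\Delta}|X|\to\infty$ as $\delta\to0$, and the homotopy is admissible for small $\delta$.
\item[$\circ$] Replace the first component by $u$. This is admissible by the choice of $\mathcal B$.
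\end{itemize}
We conclude that $\mathfrak d=\deg(X,\Delta,0)$.

\smallskip
\emph{Step 2: computation of the degree.} Assume first that $M<d/2$. At a zero of $X$ there is $t\in(0,\frac12)$ such that $i$ coordinates equal $1-t$ and the others equal $t$. The constraint $M=i+(d-2i)t$ can be solved exactly when $0\le i\le j$. The Jacobian determinant of $X$ at such a zero is
\[
\frac1d\prod_k\gamma_k\sum_k\frac1{\gamma_k},\qquad\gamma_k:=\pi\cot\pi\theta_k,
\]
and its sign is $(-1)^i$. Therefore $\mathfrak d=\sum_{i\le j}(-1)^i\binom di$, which is \eqref{deg}.

If $M>d/2$, the substitution $\theta_k\mapsto1-\theta_k$ replaces $M$ by $d-M$ and $j$ by $d-1-j$. It multiplies the degree by $(-1)^{d-1}$, and we obtain \eqref{deg} again.

\smallskip
\emph{Step 3: optimality.} Assume \eqref{sep} for all $k$. Let $\kappa=1$ in $I_1$ and $\kappa=t$ in $I\setminus I_1$. A solution of \eqref{MF} then solves \eqref{Pk} with weight $1$ and with $\eps_k=t\eps_1$ for $k\ge2$. By Lemma \ref{Lconc}, $S>0$ in $I$, so $\lambda<2\pi d$. If $\lambda\in2\pi\N$, then $\sum_k\theta_k$ is an integer, and hence
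\[
\sin\pi\theta_1\le\sum_{k\ge2}\sin\pi\theta_k.
\]
Lemma \ref{Lsin}, applied with weight $1$, now gives $1\le C^2(d-1)t$, with $C$ depending only on $I$. This fails for small $t$.
\end{proof}

\end{document}
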